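# Spectral triples on the Sierpiński gasket and pyramid: a short proof and a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen, Ivan and Schrohe showed that every odd K-homology class of the Sierpiński gasket or pyramid is represented by a spectral triple that recovers the geodesic distance. Under conditions on the class, the triple also recovers the Hausdorff dimension and measure. We give one short proof for both spaces, for the same triples. It uses no Tauberian theorem and no description of geodesics. In a separate section we prove their conjecture that the growth condition on the class is necessary for all spectral triples on the gasket with the right distance and dimension.

## 1. The theorem

### The spaces

Let $N=3$ (gasket) or $N=4$ (pyramid). Let $\Delta\subset\mathbb R^{N-1}$ be a solid regular simplex of side $2\pi/3$, with one vertex on top. It is the only *0-cell*. The *children* of an $n$-cell are its $N$ half-size copies at its vertices, and these are the $(n+1)$-cells. Let $X_n$ be the union of the $n$-cells, and let $X=\bigcap X_n$.

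Distinct $n$-cells meet at most in a common vertex. Their edges lie in $X$ and have length $\ell_n=2^{-n}\cdot2\pi/3$. An *edge* always means an edge of some cell.

The geodesic distance $\rho(x,y)$ is the infimum of the lengths of paths in $X$ from $x$ to $y$. The Hausdorff dimension of $X$ is $d=\log N/\log2$. The normalized Hausdorff measure $\mu$ has no atoms and gives each $n$-cell mass $N^{-n}$.

### The triples

Replacing an $(m-1)$-cell by its children removes a triangle or an octahedron, which we call a *gap* of level $m$. Give $\Delta$ level $0$. The *base loops* are the following oriented triangles, each with the level of the body it comes from:

- for the gasket, $\partial\Delta$ clockwise and the boundaries of the gaps counterclockwise;
- for the pyramid, the boundaries of all faces of $\Delta$ and of the gaps, oriented by the outer normals.

A *hole* of level $m$ is a base loop joining the three edge midpoints of a triangular face of an $(m-1)$-cell, where the face contains the top vertex of the cell. Each cell gives one hole if $N=3$ and three if $N=4$. Let $\mathcal H$ be the set of holes and $\mathcal H_m$ the set of those of level $m$.

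Given $f:\mathcal H\to\mathbb Z$, let $\Gamma$ consist of the base loops and $|f(h)|$ extra copies of each hole $h$, reversed if $f(h)<0$. Parametrize a loop $\gamma$ of level $m(\gamma)$ by $\mathbb T=\mathbb R/2\pi\mathbb Z$, at constant speed $2^{-m(\gamma)}$. Put

$$H=\ell^2(\Gamma)\otimes L^2(\mathbb T),\qquad \pi(g)=\bigoplus_{\gamma\in\Gamma}g\circ\gamma,\qquad D=\Lambda\otimes D_0,$$

where $\Lambda=\operatorname{diag}(2^{m(\gamma)})$ and $D_0=-i\,d/dt+\frac12$. This is the triple $ST(f)$ of [CIS], with each circle rescaled to length $2\pi$. For $f=0$ it is their $ZGT$ or $ZPT$.

For $g\in C(X)$, put $L(g)=\|[D,\pi(g)]\|$ if $\pi(g)$ preserves the domain of $D$ and the commutator is bounded. Otherwise put $L(g)=\infty$. A *spectral triple* has $\pi$ unital and faithful, $D$ self-adjoint with compact resolvent, and $L$ finite on a dense subalgebra. Its *Connes distance* is
$$\sup\{|g(x)-g(y)|:L(g)\le1\}.$$
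Its pairing with an invertible function $u$ is $\langle D,u\rangle=-\operatorname{ind}P\pi(u)P$, where $P=1_{[0,\infty)}(D)$. Finally, put

$$A_m=\sum_{h\in\mathcal H_m}|f(h)|,\qquad Z(s)=\sum_{k\in\mathbb Z}|k+\tfrac12|^{-s}=2(2^s-1)\zeta(s).$$

**Theorem 1.** *Let $f:\mathcal H\to\mathbb Z$ be arbitrary.*

**(a)** *$ST(f)$ is a spectral triple whose Connes distance is $\rho$. The supremum may be restricted to polynomials.*

**(b)** *$\operatorname{Tr}|D|^{-s}$ is infinite for $s\le d$. For $s>d$,*
$$\operatorname{Tr}|D|^{-s}=Z(s)\Big(b_0\,\frac{2^s-2}{2^s-N}+\sum_{m\ge1}A_m2^{-ms}\Big),$$
*where $b_0=1$ for the gasket and $b_0=4$ for the pyramid. This is finite for all $s>d$ if and only if $\limsup A_m^{1/m}\le N$. For $f=0$ it extends meromorphically, with a simple pole at $d$.*

**(c)** *Suppose that for some bounded real sequence $(a_m)$ the numbers $e_m=\sum_{h\in\mathcal H_m}\big||f(h)|-a_m\big|$ satisfy $\sum e_mN^{-m}<\infty$. Then $|D|^{-d}\in\mathcal L^{(1,\infty)}$, and for every Dixmier trace there is $c>0$ such that*
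$$\operatorname{Tr}_\omega\big(\pi(g)|D|^{-d}\big)=c\int g\,d\mu\qquad(g\in C(X)).$$
*For $f=0$, $c=\frac{4\zeta(d)}{3\log3}$ on the gasket and $c=\frac{6\zeta(2)}{\log2}$ on the pyramid.*

**(d)** *$K_1(C(X))$ has a basis of unitaries $u_h$, $h\in\mathcal H$, where $u_h$ has winding number $1$ on $h$ and $0$ on all other holes. Pairing with this basis identifies $K^1(C(X))$ with $\mathbb Z^{\mathcal H}$, and the class of $ST(f)$ is $f$.*

### Previous work

Theorem 1 is due to Christensen, Ivan and Schrohe [CIS, 3.2, 3.3, 3.6, 3.7, 3.11, 3.12, 6.3–6.5], with stronger hypotheses in (c). For the gasket they take $a_m$ to be the mean of $|f|$ on $\mathcal H_m$ and require $\limsup e_m^{1/m}<3$. For the pyramid they require $f$ to be eventually constant.

Their proof imports the analysis of geodesics and the volume formula from Christensen, Ivan and Lapidus [CIL]. It passes from zeta functions to Dixmier traces by Tauberian results, and it treats the two spaces separately.

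Later papers handle parts of the theorem for related triples. Lapidus and Sarhad [LS] axiomatize the metric argument. Landry, Lapidus and Latrémolière [LLL] give a short proof that geodesics between vertices follow edges. Guido and Isola [GI] obtain the metric from graph metrics. They also give the shortest volume proof I know, which is for self-similar triples and rests on the residue formula for Dixmier traces. Deformations of the circle triples are studied in [CGIS]. I know of no later proof that covers prescribed classes $f$.

### What is new

The proof in §§2–4 simplifies three steps.

1. **Distance.** McShane's extension formula [M], applied in each cell, replaces the study of shortest paths and graph metrics.
2. **Volume.** The circle enters $|D|^{-d}$ only as a trace-class tensor factor. Removing it leaves the eigenvalues $N^{-m}$, which can be counted directly. This replaces the residue estimates and the Tauberian theorems, and it treats $f=0$ and general $f$ together.
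3. **K-homology.** One induction shows that the holes form a homology basis for both spaces. The base loops contribute nothing because they add up to a boundary.

From [CIS] I keep the ideas of comparing cells up to a summable error, retracting cells onto their oblique edges, and cancelling edges on the pyramid. No lemma of the papers above is assumed.

Besides basic analysis and topology, we use the elementary properties of Dixmier traces listed in §3 and three general theorems listed in §4.

Sections 5 and 6 are not needed for Theorem 1. Section 5 reproves the minimality result [CIS, 4.1]. Section 6 proves [CIS, Conjecture 3.9], which to my knowledge was open.

## 2. Distance and dimension

If $x\in X$ lies in an $n$-cell $\sigma_n$ with vertex $v$, then
$$\rho(v,x)\le\ell_n.\tag{1}$$
Indeed, choose nested cells $\sigma_n\supset\sigma_{n+1}\supset\cdots$ containing $x$. Each vertex of $\sigma_k$ is a vertex of $\sigma_{k+1}$ or is joined to one by an edge of length $\ell_{k+1}$. These lengths sum to $\ell_n$.

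There are finitely many $n$-cells and they are closed, so every point of $X$ close enough to $x$ shares an $n$-cell with $x$. By (1), $\rho$ is finite and continuous.

**Lemma 2.** *A function $g\in C(X)$ is 1-Lipschitz for $\rho$ if and only if it is 1-Lipschitz on every edge.*

*Proof.* Only "if" needs proof. By considering $\operatorname{Re}(e^{i\theta}g)$, we may assume $g$ is real. On each $n$-cell $\sigma$ put
$$g_n(x)=\min\{g(v)+|x-v|: v\text{ a vertex of }\sigma\}.$$
This is 1-Lipschitz on $\sigma$ for the Euclidean distance. It equals $g$ at the vertices, because any two of them span an edge. Hence $g_n$ is well defined on $X_n$, and $g_n\to g$ uniformly on $X$.

Let $\alpha$ be a path in $X$ parametrized by arc length. For each $t$ and all $t'$ near $t$, the points $\alpha(t)$ and $\alpha(t')$ share an $n$-cell. So the continuous function $g_n\circ\alpha$ has all Dini derivatives in $[-1,1]$, and is therefore 1-Lipschitz. Thus $|g_n(x)-g_n(y)|\le\rho(x,y)$. Let $n\to\infty$. ∎

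**Proof of (a).** A continuous function $\varphi$ on $\mathbb T$ preserves the domain of $D_0$ and has bounded commutator with it exactly when $\varphi$ is Lipschitz. The commutator is then $-i\varphi'$. The factor $2^{m(\gamma)}$ cancels the speed of $\gamma$, so $L(g)\le1$ means that $g$ is 1-Lipschitz on every side of every loop.

Every such side is an edge. Conversely, every edge lies in a side of a base loop. This follows by induction, since an edge of a child is either an edge of the gap or half an edge of the parent. By Lemma 2,
$$L(g)\le1\iff g\text{ is 1-Lipschitz for }\rho.$$
So the Connes distance is at most $\rho$, and $g=\rho(x,\cdot)$ gives equality.

Polynomials have finite $L$ and are dense in $C(X)$. The representation is faithful because the edges are dense in $X$. The operator $D^{-1}=\Lambda^{-1}\otimes D_0^{-1}$ is compact because both factors are. Hence $ST(f)$ is a spectral triple.

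To restrict the supremum to polynomials, let $g$ be real with $L(g)\le1$. For $0<\epsilon<\ell_n/2$, replace the formula for $g_n$ on $\sigma$ by
$$\min_v\big\{(1-2\epsilon/\ell_n)\,g(v)+(|x-v|-\epsilon)_+\big\},\qquad x\in\mathbb R^{N-1}.$$
Within $\epsilon$ of a vertex $v$ this equals $(1-2\epsilon/\ell_n)g(v)$. So these functions, taken on thin neighbourhoods of the cells, glue to a locally 1-Lipschitz function near $X$. Mollifying, approximating in $C^1$ by polynomials and rescaling slightly gives polynomials with gradient at most $1$ on $X$. For large $n$ and then small $\epsilon$, they approximate $g$ uniformly. ∎

**Proof of (b).** Let $b_m$ be the number of loops of level $m$ in $\Gamma$. Then
$$\operatorname{Tr}|D|^{-s}=Z(s)\sum_{m\ge0}b_m2^{-ms}.$$
For $m\ge1$ we have $b_m=3^{m-1}+A_m$ for the gasket and $b_m=8\cdot4^{m-1}+A_m$ for the pyramid. Sum the geometric series and apply the root test. ∎

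## 3. Volume

We use these basic facts [C, IV.2.β]. Let $s_J(T)$ be the sum of the $J$ largest singular values of a compact operator $T$. The ideal $\mathcal L^{(1,\infty)}$ is a Banach space with norm $\sup_J s_J(T)/\log(1+J)$. A Dixmier trace is a continuous positive trace on it. For $T\ge0$ its value is a generalized limit of $s_J(T)/\log(1+J)$. In particular it depends only on the nonzero eigenvalues of $T$, and it vanishes on trace-class operators.

**Proof of (c).** *Removing the circle.* The operator $S=\Lambda^{-d}$ has eigenvalues $N^{-m}$ with multiplicities $b_m$. The hypothesis gives $b_m=O(N^m)$. So the $j$-th eigenvalue of $S$ is $O(1/j)$, and $S\in\mathcal L^{(1,\infty)}$.

Let $E_k$ be the rank-one projection onto $e^{ikt}$. Then
$$T:=|D|^{-d}=\sum_{k\in\mathbb Z}|k+\tfrac12|^{-d}\,S\otimes E_k.$$
Each $S\otimes E_k$ has the same nonzero eigenvalues as $S$, and $d>1$. So the series converges absolutely in $\mathcal L^{(1,\infty)}$. Hence $T\in\mathcal L^{(1,\infty)}$, and for every diagonal projection $Q$ on $\ell^2(\Gamma)$,
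$$\operatorname{Tr}_\omega\big((Q\otimes1)T\big)=Z(d)\operatorname{Tr}_\omega(QS).\tag{2}$$
Put $c=\operatorname{Tr}_\omega T$.

*Cells have equal mass.* For an $n$-cell $\sigma$, let $Q_\sigma$ project onto the loops of level $>n$ contained in $\sigma$. All $n$-cells contain equally many base loops, and equally many holes, of each level $m>n$. So for two $n$-cells $\sigma,\sigma'$, the multiplicities of $N^{-m}$ in $Q_\sigma S$ and $Q_{\sigma'}S$ differ by at most $e_m$. The unmatched eigenvalues have finite sum, so the two operators have the same Dixmier trace.

The projections $Q_\sigma$ are orthogonal and omit only finitely many loops, on which $T$ is trace class. By (2),
$$\operatorname{Tr}_\omega\big((Q_\sigma\otimes1)T\big)=cN^{-n}.$$

Choose $x_\sigma\in X\cap\sigma$. On the range of $Q_\sigma\otimes1$, the operator $\pi(g)$ differs from the scalar $g(x_\sigma)$ by at most the oscillation of $g$ on $X\cap\sigma$. The positive functional $B\mapsto\operatorname{Tr}_\omega(BT)$ has norm $c$. Therefore
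$$\operatorname{Tr}_\omega(\pi(g)T)=\lim_{n\to\infty}cN^{-n}\sum_\sigma g(x_\sigma)=c\int g\,d\mu.$$

*The constant.* For $f=0$ and $m\ge1$ we have $b_m=bN^m$, with $b=\frac13$ for the gasket and $b=2$ for the pyramid. If the $J$-th eigenvalue of $S$ is $N^{-m}$, then $s_J(S)=bm+O(1)$ and $\log J=m\log N+O(1)$. Thus
$$c=\frac{Z(d)\,b}{\log N}=\frac{2(N-1)\zeta(d)\,b}{\log N},$$
which gives the stated values. Extra loops can only increase $c$, so $c>0$ in general. ∎

## 4. K-homology

We use three general theorems; see [HR] and [RS].

- **Toeplitz index theorem.** A Toeplitz operator with continuous invertible symbol has index equal to minus the winding number of the symbol.
- **K-theory.** K-theory is homotopy invariant and commutes with inductive limits. For a finite connected graph $Y$ we have $K_0(C(Y))=\mathbb Z[1]$. The group $K_1(C(Y))$ consists of classes of scalar unitaries, and winding numbers identify it with $\operatorname{Hom}(H_1(Y),\mathbb Z)$.
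- **Universal coefficient theorem.** If $X$ is compact metrizable and $K_0(C(X))$ is free, the index pairing $K^1(C(X))\to\operatorname{Hom}(K_1(C(X)),\mathbb Z)$ is an isomorphism.

The last one plays the role that the theorems of Brown–Douglas–Fillmore and Brown play in [CIS].

**Lemma 3.** *$X_n$ deformation retracts onto a finite connected graph, and the holes of level $\le n$ form a basis of $H_1(X_n)$.*

*Proof.* Retract each $n$-cell onto the union of the edges at its top vertex. This fixes all vertices, so it retracts $X_n$ onto a graph $Y_n$. The graph $Y_0$ is a tree, which settles $n=0$.

Let an $n$-cell have vertices $q_0,\dots,q_{N-1}$, with $q_0$ on top, and edge midpoints $q_{ij}$. Inside this cell, $Y_{n+1}$ is $Y_n$ with the arcs $q_{0i}\,q_{ij}\,q_{0j}$ attached at their endpoints, for $1\le i<j\le N-1$. Each arc forms two sides of one new hole. The third side lies in the top child and retracts into $Y_n$. Hence $Y_{n+1}$ is connected, and
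$$H_1(X_{n+1})=H_1(Y_n)\oplus\bigoplus_{h\in\mathcal H_{n+1}}\mathbb Z h.$$

The map to $H_1(X_n)$ is an isomorphism on the first summand. It is zero on the second, because cells are convex. So the new holes are a basis of its kernel, and by induction the old holes map to a basis of its image. ∎

**Proof of (d).** By Lemma 3, $K_1(C(X_n))$ has a basis of unitaries dual to the holes of level $\le n$. Loops of level $>n$ are contractible in $X_n$, so restriction to $X_{n+1}$ sends each basis element to the corresponding one. Since $C(X)=\varinjlim C(X_n)$, we obtain the basis $(u_h)$ and $K_0(C(X))=\mathbb Z$. Hence $K^1(C(X))=\mathbb Z^{\mathcal H}$.

Let $u=u_h$, defined on $X_n$. The operator $P\pi(u)P$ is the direct sum of the Toeplitz operators with symbols $u\circ\gamma$. By uniform continuity, all but finitely many symbols lie within $\frac12$ of a constant of modulus one. The corresponding blocks have inverses of norm at most $2$. Therefore
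$$\langle D,u\rangle=\sum_{\gamma\in\Gamma}\operatorname{wind}(u\circ\gamma).$$

The extra loops contribute $f(h)$. The base loops of level $>n$ contribute $0$, being contractible in $X_n$. For the gasket, the remaining base loops add up to the boundary $-\partial X_n$. For the pyramid they add up to the zero chain, since each edge of a polyhedron is traversed once in each direction. In both cases they contribute $0$, so $\langle D,u_h\rangle=f(h)$. ∎

This completes the proof of Theorem 1.

## 5. Complement: no loop can be omitted

From now on $X$ is the gasket. Here every edge lies in exactly one base loop.

**Proposition 4** ([CIS, 4.1]). *Delete one loop $\gamma$ from $ST(0)$. The resulting Connes distance $\rho'$ satisfies $\rho\le\rho'\le2\rho$. If $I=[x,y]$ is a side of $\gamma$, then $\rho'(x,y)\ge\frac32\rho(x,y)$.*

*Proof.* Clearly $\rho\le\rho'$. Let $g\in C(X)$ be 1-Lipschitz along the remaining loops. An edge in the interior of a side of $\gamma$ can be bypassed along the other two edges of its cell, which lie in remaining loops. By continuity, $g$ is 2-Lipschitz along $\gamma$. Lemma 2 gives $\rho'\le2\rho$.

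Let $m$ be the level of $\gamma$. For $n\ge m$, give each edge of an $n$-cell weight $\frac32\ell_n$ if it lies in $I$, and weight $\ell_n$ otherwise. Subdividing a cell does not change the weighted distances between its vertices. Indeed, the straight route keeps its weight, and any other route has at least three small edges, so has weight at least $\frac32\ell_n$.

The weighted distance from $x$ is therefore a well-defined function $g$ on all vertices. As in (1), its oscillation on an $n$-cell is at most $3\ell_n$, so it extends continuously to $X$. It is 1-Lipschitz along the remaining loops. Finally $g(y)=\frac32\ell_m=\frac32\rho(x,y)$, since at level $m$ every route other than $I$ has at least two edges. ∎

## 6. Complement: the conjectured converse

**Theorem 5.** *Let $(\pi,H,D)$ be any spectral triple on the gasket with Connes distance $\rho$ and class $f$. If $p>d$ and $\operatorname{Tr}(1+D^2)^{-p/2}<\infty$, then $A_m=O(2^{mp})$.*

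Letting $p\downarrow d$ proves [CIS, Conjecture 3.9]. Together with Theorem 1, it shows that a class has a representative with distance $\rho$ that is summable for all $p>d$ **if and only if** $\limsup A_m^{1/m}\le3$. In particular, these classes form a subgroup.

The hypothesis on the distance supplies functions that separate only two points at a time. The first task is to separate sets.

Write $\partial g=[D,\pi(g)]$, and suppress $\pi$. We use the Leibniz rule and the standard bound $L(\theta(g))\le C_\theta L(g)$ for real $g$ and $\theta\in C_c^\infty(\mathbb R)$. The latter follows by Fourier inversion from $L(e^{itg})\le|t|L(g)$.

Balls are open and refer to $\rho$. By (1) and a count of cells by area, a ball of radius $Rr$ is covered by at most $C_R$ sets of diameter $<r$. Constants may change from line to line. We say that $g:X\to[0,1]$ *separates $E$ from $F$* if $g=1$ on $E$ and $g=0$ on $F$.

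**Lemma 6.** *If $\rho(E,F)\ge r>0$, then some $g$ with $L(g)\le C/r$ separates $E$ from $F$.*

*Proof.* *Step 1: separating $B(x,r)$ from the complement of $B(x,8r)$.* Fix a smooth $\theta:\mathbb R\to[0,1]$ equal to $1$ on $[-\frac18,\frac18]$ and to $0$ outside $(-\frac12,\frac12)$.

Let $s=\rho(x,y)\ge8r$. The distance formula gives a real 1-Lipschitz $g$ with $L(g)\le1$, $g(x)=0$ and $g(y)\ge3s/4$. Then $\theta(g/s)$ separates $B(x,r)$ from $B(y,s/4)$ and has $L\le C/s$.

Each annulus $2^kr\le\rho(x,\cdot)<2^{k+1}r$, $k\ge3$, is covered by a bounded number of such balls $B(y,s/4)$ centred in it. Only finitely many annuli are nonempty. The product of all the corresponding functions is the required separator, and it has $L\le C\sum_k2^{-k}/r$.

*Step 2: induction on scale.* Let $M(r)$ be the supremum, over pairs with $\rho(E,F)\ge r$, of the infimum of $L$ over their separators. For $r>\operatorname{diam}X$ one of the two sets is empty, so $M(r)=0$.

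Fix $R\ge1$, suppose $M(Rr)<\infty$, and let $\rho(E,F)\ge r$. Take a maximal $Rr$-separated set $\{x_j\}$ and put $U_j=B(x_j,2Rr)$. Colour the indices greedily so that sets $U_j$ of the same colour are at distance at least $Rr$. This can be done with a number $q$ of colours independent of $R$ and $r$.

Cover $E\cap B(x_j,Rr)$ by at most $C_R$ balls of radius $r/8$ centred in that set. Combine the functions $\psi$ given by Step 1 for these balls into $\varphi_j=1-\prod(1-\psi)$. Then $\varphi_j$ separates $E\cap B(x_j,Rr)$ from $F\cup(X\setminus U_j)$, and $L(\varphi_j)\le C_R/r$.

Now let $j$ run over one colour, and put $\varphi=\sum\varphi_j$. For each choice of signs $\varepsilon=(\varepsilon_j)$, choose $s_\varepsilon:X\to[-1,1]$ with
$$s_\varepsilon=\varepsilon_j\text{ on each }U_j,\qquad L(s_\varepsilon)\le2M(Rr)+1/r.$$
Let $\mathbb E$ denote the average over all signs. Put $c_j=\mathbb E(\varepsilon_js_\varepsilon)$ and $\varphi_\varepsilon=\sum\varepsilon_j\varphi_j$. Then $c_j=1$ on $U_j$ and $|\varphi_\varepsilon|\le1$. Bessel's inequality gives $\sum c_j^2\le1$. Applying the Leibniz rule to $\varphi=\sum c_j\varphi_jc_j$ gives
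$$\partial\varphi=\mathbb E\big((\partial s_\varepsilon)\varphi_\varepsilon+\varphi_\varepsilon\,\partial s_\varepsilon\big)+\sum_jc_j(\partial\varphi_j)c_j.$$
The last sum has norm at most $\max_jL(\varphi_j)$, because $\sum c_j^2\le1$. Hence $L(\varphi)\le4M(Rr)+C_R/r$.

The function $1-\prod(1-\varphi)$, with one factor for each colour, separates $E$ from $F$. So $M(r)\le4qM(Rr)+qC_R/r$. With $R=8q$ this reads
$$rM(r)\le\tfrac12(Rr)M(Rr)+C.$$
Iterating down from the scales where $M$ vanishes gives $rM(r)\le2C$. ∎

The next lemma follows the idea of Vafa and Witten [VW] that a large index forces many small eigenvalues.

**Lemma 7.** *If a unitary $u\in C(X)$ is $\lambda$-Lipschitz for $\rho$, with $\lambda\ge1$, then $|\langle D,u\rangle|\le C\lambda^p$.*

*Proof.* For $k=-4,\dots,3$, Lemma 6 gives $g_k$ separating $\{\operatorname{Re}u\ge\frac{k+1}4\}$ from $\{\operatorname{Re}u\le\frac k4\}$, with $L(g_k)\le C\lambda$. The function $-1+\frac14\sum g_k$ is within $\frac14$ of $\operatorname{Re}u$. Treating $\operatorname{Im}u$ in the same way, we obtain $v$ with $|v-u|\le\frac12$ and $L(v)\le C\lambda$. Thus $|v|\ge\frac12$ and $\langle D,v\rangle=\langle D,u\rangle$.

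Put $t=2L(v)+1$ and $P'=1_{(t,\infty)}(D)$. Comparing matrix entries between eigenvectors of $D$ verifies the classical formula
$$(1-P)vP'=-\int_0^\infty e^{-\tau|D|}(1-P)(\partial v)P'e^{-\tau|D|}\,d\tau.$$
So $\|(1-P)vP'\|\le L(v)/t<\frac12$. Since $|v|\ge\frac12$, the operator $Pv$ is injective on the range of $P'$. The kernel of $PvP$ on $PH$ therefore has dimension at most
$$\operatorname{rank}(P-P')\le(1+t^2)^{p/2}\operatorname{Tr}(1+D^2)^{-p/2}\le C\lambda^p.$$
The same argument for $\bar v$ bounds the cokernel. ∎

**Proof of Theorem 5.** Let $h\in\mathcal H_m$, with $m\ge2$, be the hole of the $(m-1)$-cell $\sigma$. Let $h'\in\mathcal H_{m-1}$ be the hole of the parent of $\sigma$. Each $h'$ arises from exactly three holes $h$.

One edge of $\sigma$ is a side of $h'$. Let $z$ be its midpoint, and choose a child $\sigma_h$ of $\sigma$ with vertex $z$. Of the two edges of $\sigma_h$ at $z$, one lies in $h$ and the other in $h'$.

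Let $\beta$ be the affine function on $\sigma_h$ equal to $1$ at $z$ and to $0$ at the other vertices. Put $w_h=e^{2\pi i\beta}$ on $\sigma_h$ and $w_h=1$ on the rest of $X_m$. This continuous unitary has winding number $\pm1$ on $h$ and on $h'$, and $0$ on every other hole. Hence
$$|\langle D,w_h\rangle|\ge|f(h)|-|f(h')|.$$

Put $u=\prod_{h\in\mathcal H_m}w_h^{\pm1}$, with signs chosen so that every factor has nonnegative pairing. The cells $\sigma_h$ are distinct, so $u$ has Lipschitz constant at most $2\pi/\ell_m=3\cdot2^m$ on every edge. Lemmas 2 and 7 give
$$A_m-3A_{m-1}\le\langle D,u\rangle\le C\,2^{mp}.$$
Since $2^p>3$, this recursion implies $A_m=O(2^{mp})$. ∎
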